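\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,mathrsfs,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{block}[equation]{}
\numberwithin{equation}{section}

\newcommand{\an}{\mathrm{an}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\HH}{\mathscr{H}}
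\newcommand{\CC}{\mathscr{C}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\olog}{\omega^{\mathrm{log}}}

\begin{document}
\title[Principal multiplicities and wild monodromy]{Principal multiplicities and wild monodromy of arithmetic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a curve over a discretely valued field $K$ of residue characteristic $p$, and let $L/K$ be the smallest extension over which $C$ is semistable. Lorenzini asked whether the $p$-part of the multiplicity of a principal component of the minimal snc model always divides $[L:K]$. We show that it does not: the multiplicity can be divisible by any given integer, for any prescribed wild Galois extension $L/K$ (not weakly ramified if $p=2$). On the other hand, we prove that all principal multiplicities divide $[L:K]$ if $C$ is potentially ordinary, which extends a theorem of Obus--Turchetti on potentially Mumford curves. If the Jacobian has potentially good reduction, we bound the failure linearly in the $p$-rank defect. The proofs compare slopes of differential forms on Berkovich curves before and after base change.
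\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\begin{block}[Aim]
We answer a question of Lorenzini \cite[Question 1.4]{L10} on the relation between regular models of curves and wild monodromy. The answer is negative in general (Theorem \ref{thm: counter}) and positive for potentially ordinary curves (Theorem \ref{thm: ordinary}).
\end{block}

\begin{block}[Notation]\label{notation}
The following conventions hold throughout.
\begin{enumerate}[label=(\roman*)]
\item $K$ is a complete discretely valued field with ring of integers $K^\circ$, uniformiser $\pi$ and algebraically closed residue field $k$ of characteristic $p>0$.
\item $C$ is a smooth projective geometrically connected $K$-curve of genus at least $2$. Its \emph{monodromy extension} $L/K$ is the smallest extension over which it has semistable reduction. This extension is Galois, and $\Gal(L/K)$ acts faithfully on the special fiber of the stable model of $C_L$.
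\item An \emph{snc model} is a regular proper flat $K^\circ$-model whose reduced special fiber has strict normal crossings. A component of the special fiber of the minimal snc model is \emph{principal} if it has positive genus or meets the other components in at least three points. The \emph{stabilization index} $e(C)$ is the least common multiple of the multiplicities of the principal components \cite{HN}.
\end{enumerate}
\end{block}

\begin{block}[Lorenzini's question]
Saito's criterion \cite[3.11]{Saito} states that $p\mid e(C)$ if and only if $p\mid[L:K]$. In the tame case one has $e(C)=[L:K]$ \cite[7.5]{Halle}. In the wild case neither number need divide the other: for $p=2$ there are elliptic curves with $([L:K],e(C))=(2,6)$ and $(6,2)$, see \cite[\S1]{OT}. Lorenzini's question, in the formulation of \cite[\S1.1]{OT}, is whether Saito's criterion extends to the inequality
\begin{equation}\label{eqn: lorenzini}
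\ord_p e(C)\le \ord_p[L:K].
\end{equation}
Our first result says that, with one possible exception for $p=2$, a wild monodromy extension puts no upper bound on $\ord_pe(C)$.
\end{block}

\begin{theorem}[Large principal multiplicities]\label{thm: counter}
Let $L/K$ be a finite Galois extension of degree divisible by $p$. If $p=2$, assume that the lower ramification group $\Gal(L/K)_2$ is non-trivial. Then for every integer $N\ge1$ there is a curve $C/K$ such that
\begin{enumerate}[label=(\roman*)]
\item $C(K)\neq\emptyset$ and the monodromy extension of $C$ is $L/K$;
\item the Jacobian of $C_L$ has good reduction, and so does $C_L$ itself if $[L:K]=p$;
\item some principal component has multiplicity divisible by $N[L:K]$.
\end{enumerate}
\end{theorem}

Every $K$ has an extension of degree $p$ to which the theorem applies. For odd $p$ adjoin a root of $T^p-T-\pi^{-1}$. For $p=2$ adjoin a root of $T^2-\pi$ or of $T^2-T-\pi^{-3}$, according as $K$ has characteristic $0$ or $2$.

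\begin{example}\label{ex: genus two}
The inequality \eqref{eqn: lorenzini} already fails in genus $2$. Let $K$ be the completion of $\Q_2^{\mathrm{ur}}$. The curve
$$y^2=2\left((u^2-2)^2+4u+4u^5\right)$$
has a rational point at infinity and acquires good reduction over $K(\sqrt2)$, but it has a principal component of multiplicity $12$. We check this in \ref{genus two check}.
\end{example}

\begin{block}[The $p$-rank defect]
Write $g(Y)$ and $\gamma(Y)$ for the genus and the $p$-rank of a smooth proper $k$-curve $Y$. We put
$$\eps(C)\coloneqq\sum_Y\big(g(Y)-\gamma(Y)\big),$$
where $Y$ runs over the normalised components of the stable reduction of $C_L$. We call $C$ \emph{potentially ordinary} if $\eps(C)=0$. Obus and Turchetti \cite[Theorem 1.3]{OT} showed that $e(C)$ divides $[L:K]$ if all the curves $Y$ are rational. The next two results have no hypothesis on rational points.
\end{block}

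\begin{theorem}[Potentially ordinary curves]\label{thm: ordinary}
If $C$ is potentially ordinary, then $e(C)$ divides $[L:K]$.
\end{theorem}

\begin{theorem}[Bounding the failure]\label{thm: bound}
Suppose that the Jacobian of $C$ has potentially good reduction and that $\eps(C)\ge1$. Then the multiplicity $m$ of every principal component satisfies
$$\frac{m}{\gcd(m,[L:K])}\le 6\,\eps(C).$$
In particular \eqref{eqn: lorenzini} holds if $p>6\,\eps(C)$.
\end{theorem}

\begin{remark}
Equality holds in Theorem \ref{thm: bound} for Example \ref{ex: genus two}. Over every $K$, linear growth in $\eps(C)$ is the correct order, see Remark \ref{rmk: linear}.

If $C$ has a divisor of degree one, then $e(C)$ is the least common denominator of Edixhoven's jumps of the Jacobian \cite[5.5.7]{EHN}. So for such a curve the jumps lie in $\frac1{[L:K]}\Z$ in the potentially ordinary case, while their denominators are unbounded among Jacobians with good reduction over a fixed extension as in Theorem \ref{thm: counter}.
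\end{remark}

\begin{block}[Method]
To each branch $b$ of the Berkovich curve $C^{\an}$ we attach three integers: a greatest common divisor $d(b)$ of multiplicities, the number $n(b)$ of geometric branches above $b$, and a slope $s(b)$ coming from the different function of base change. They satisfy a Riemann--Hurwitz formula. For Theorem \ref{thm: counter} we write down a curve whose different function has a corner at a point of large multiplicity, and the formula forces this point to be principal.

For the other two theorems we bound the \emph{excess} $s(b)+n(b)-d(b)$. A positive excess propagates along the stable skeleton, possibly after passing to a subgroup of the Galois group, and only non-ordinary components can absorb it. On the other hand, a principal multiplicity that does not divide $[L:K]$ creates positive excess.
\end{block}

\begin{block}[Related work]
Regular models of potentially ordinary curves were studied by Lorenzini \cite{L14} when good reduction is reached in degree $p$, and weakly ramified quotient singularities of smooth models were resolved by Obus--Wewers \cite{OW}. The proof in \cite{OT} combines \cite{OW} with Schottky uniformisation; we use neither. That the images of the stable vertices have multiplicity dividing $[L:K]$ is part of the main theorem of Fantini--Turchetti \cite{FT}.

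We use weight functions and their slopes as in \cite{MN,BN}. The different function was developed over algebraically closed fields in \cite{CTT}. Over discretely valued fields, its Riemann--Hurwitz formula and its application to base change are due to Waeterschoot \cite{W1,W2}. Propositions \ref{prop: different}, \ref{prop: unramified} and \ref{prop: RH} are variants of his results. We prove them branch by branch, because we need them over all intermediate fields at once and do not want to assume that normalised base changes are toroidal.
\end{block}

\begin{remark}[Outlook]
Two cases are left open. We do not decide whether \eqref{eqn: lorenzini} can fail when $p=2$ and $L/K$ is wild with $\Gal(L/K)_2=1$. We also do not know whether Theorem \ref{thm: bound} holds when the stable reduction has loops.
\end{remark}

\begin{block}[Overview]
Section \ref{sec: prelim} introduces slopes along branches, and Section \ref{sec: bc} describes their behaviour under base change. Theorem \ref{thm: counter} is proved in Section \ref{sec: counter}. Section \ref{sec: excess} bounds the excess, and Section \ref{sec: mult} deduces Theorems \ref{thm: ordinary} and \ref{thm: bound}.
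\end{block}

\section{Preliminaries on branches and slopes}\label{sec: prelim}

\begin{block}[Points, branches and skeleta]
We refer to \cite{B90,ducros} for Berkovich curves. Let $F=K(C)$. A component of the special fiber of an snc model $\CC$ defines a valuation $\ord_x\colon F^\times\to\Z$, hence a type $2$ point $x\in C^{\an}$, which we call a \emph{vertex} of $\CC$. Any finite set of type $2$ points consists of vertices of some snc model. We write $\OO_x$ for the valuation ring, $C_x$ for the component, and $m(x)=\ord_x\pi$ for its multiplicity. We call $x$ principal if it comes from a principal component.

The \emph{branches} at $x$, that is, the germs of intervals leaving $x$, are identified with the closed points of $C_x$. A branch $b$ is a \emph{node} of $\CC$ if it lies on a second component $C_y$. It then defines an edge $[x,y]$ of the skeleton of $\CC$, and we write $\bar b$ for the same point viewed as a branch at $y$. The type $2$ points of this edge become vertices after repeatedly blowing up nodes. Each connected component of the complement of the skeleton is a tree attached in one point. So the skeleton contains every interval whose endpoints it contains.
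\end{block}

\begin{definition}[Slopes of functions]
Let $x$ be of type $2$, let $m=m(x)$, and let $b$ be a branch at $x$. For $f\in F^\times$ let $\red_xf\in k(C_x)^\times$ be the residue of $f^m\pi^{-\ord_xf}$, and put
$$\partial_bf\coloneqq\ord_b(\red_xf).$$
The \emph{width} $d(b)$ is the positive generator of the group $\partial_b(F^\times)\subset\Z$. We write $d(x)$ for the greatest common divisor of all widths at $x$.
\end{definition}

\begin{block}[Slopes of differential forms]\label{forms}
Let $x$ be a vertex of $\CC$ and let $\olog=\omega_{\CC/K^\circ}(\CC_{s,\mathrm{red}}-\CC_s)$. This line bundle is compatible with blowing up nodes. By adjunction, its restriction to $C_x$ is the sheaf of differentials with simple poles at the nodes. For a nonzero $\eta\in\Omega_{F/K}$ let $\ord_x\eta$ be its order along $C_x$ as a section of $\olog$. Then $\eta^{\otimes m}\pi^{-\ord_x\eta}$ restricts to a nonzero rational $m$-canonical form $\red_x\eta$ on $C_x$. We put
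$$\partial_b\eta\coloneqq\ord_b(\red_x\eta)+m.$$
These numbers do not depend on $\CC$. We have $\partial_b(f\eta)=\partial_bf+\partial_b\eta$, and summing over all branches at $x$ gives
\begin{equation}\label{eqn: degree}
\sum_b\partial_bf=0,\qquad\sum_b(m-\partial_b\eta)=m\,(2-2g(C_x)).
\end{equation}
If $\eta$ generates $\olog$ at the point $b\in\CC$, then $\partial_b\eta=0$ if $b$ is a node and $\partial_b\eta=m$ otherwise. If $b$ is a node on $C_x\cap C_y$ and the horizontal part of $\dv f$ avoids it, then
\begin{equation}\label{eqn: edge}
\partial_bf=m(x)\ord_yf-m(y)\ord_xf.
\end{equation}

For example, let $T$ be a coordinate on an open annulus over $K$, and let $b$ be a branch along its skeleton. Then $dT/T$ generates $\olog$ along this skeleton, so $\partial_b(dT/T)=0$. Moreover $\partial_bT=\pm1$, with the positive sign if $|T|$ decreases along $b$. In particular $d(b)=1$.
\end{block}

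\begin{lemma}[Widths]\label{lem: widths}
Let $x$ be a vertex of an snc model and let $m=m(x)$.
\begin{enumerate}[label=(\alph*)]
\item If $b$ is not a node, then $d(b)=m$. If $b$ is a node on $C_x\cap C_y$, then $d(b)=d(\bar b)=\gcd(m,m(y))$.
\item Each $d(b)$ is divisible by the greatest common divisor of the other widths at $x$.
\item We have $\sum_b(m-d(b))\ge2m-2d(x)$. In particular, for every branch $c$ at $x$,
$$\sum_{b\ne c}(m-d(b))\ge m-d(c).$$
\item If at least three branches at $x$ have width less than $m$, then $\sum_b(m-d(b))\ge2m$.
\end{enumerate}
\end{lemma}

\begin{proof}
A unit $u$ of $\OO_x$ has $\partial_bu=m\ord_b\bar u$. Hence $d(b)=\gcd(m,\partial_bt)$ for any uniformiser $t$ of $\OO_x$. Taking for $t$ a local equation of $C_x$ at $b$ gives (a), and \eqref{eqn: degree} gives (b).

Since $\sum_b\partial_bt=0$, there is a possibly disconnected $\Z/m$-cover of the Riemann sphere whose local monodromies are the classes of the nonzero $\partial_bt$. It has $d(x)$ connected components, and its Euler characteristic is $2m-\sum_b(m-d(b))$. This proves (c). A connected cyclic cover with at least three branch points has positive genus, which proves (d).
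\end{proof}

\begin{lemma}\label{lem: principal}
Let $x$ be of type $2$. Suppose that in every snc model having $x$ as a vertex, at least three branches at $x$ are nodes. Then $x$ is principal.
\end{lemma}

\begin{proof}
It is enough to show that $x$ is a vertex of the minimal snc model. If it is not, then blowing up the centre of $x$ finitely many times makes $C_x$ the last exceptional curve \cite[8.3.26]{Liu}. That curve contains at most two nodes.
\end{proof}

\section{Branches and base change}\label{sec: bc}

\begin{block}\label{bc notation}
Let $M/K$ be finite and separable. We always regard $C_M$ as a curve over $M$, so that multiplicities, slopes and widths on $C_M^{\an}$ are taken relative to $M$. Let $b'$ be a branch at $x'\in C_M^{\an}$ above a branch $b$ at $x$. Write $e(x'/x)$ for the ramification index of $\OO_{x'}/\OO_x$, and $e(b'/b)$ for that of $C_{x'}\to C_x$ at $b'$. Then
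\begin{equation}\label{eqn: mult}
e(x'/x)\,m(x)=[M:K]\,m(x').
\end{equation}
For $f\in F^\times$ the functions $(\red_{x'}f)^{m(x)}$ and $(\red_xf)^{m(x')}$ agree up to a constant factor, so
\begin{equation}\label{eqn: slope bc}
\partial_{b'}f=\frac{e(x'/x)\,e(b'/b)}{[M:K]}\,\partial_bf.
\end{equation}
By the fundamental equality, these coefficients add up to $1$ as $b'$ runs over all branches above $b$. It follows that
$$s_{M/K}(b)\coloneqq\partial_b\eta-\sum_{b'\mid b}\partial_{b'}\eta$$
does not depend on the nonzero form $\eta\in\Omega_{F/K}$. In a tower $M/K_1/K$ we have $s_{M/K}(b)=s_{K_1/K}(b)+\sum_{b_1\mid b}s_{M/K_1}(b_1)$.
\end{block}

\begin{lemma}\label{lem: widths bc}
Suppose that $M/K$ is Galois and that there are $n$ branches above $b$. Let $K_1$ be the fixed field of the stabiliser of $b'$, and let $x_1,b_1$ be the images of $x',b'$ in $C_{K_1}^{\an}$.
\begin{enumerate}[label=(\alph*)]
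\item We have $\partial_{b'}f=\partial_bf/n$ for $f\in F^\times$. In particular $n\,d(b')$ divides $d(b)$.
\item We have $e(x_1/x)=e(b_1/b)=1$ and $d(b)=n\,d(b_1)$.
\item The width $d(b)$ divides $[M:K]\,d(b')$.
\item If $M/K$ is tame and $n=1$, then $d(b)=d(b')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coefficients in \eqref{eqn: slope bc} are equal for conjugate branches, which gives (a). Applying (a) to $M/K$ and to $M/K_1$, we get $\partial_{b_1}f=\partial_bf/n$. As $n=[K_1:K]$, both ramification indices in (b) are $1$. So $m(x)=n\,m(x_1)$, and a uniformiser $t$ at $x$ is also one at $x_1$. Thus $d(b)=\gcd(m(x),\partial_bt)=n\,d(b_1)$.

For $f'\in M(C)^\times$ we have $\partial_{b_1}\mathrm{N}_{M/K_1}f'=[M:K_1]\,\partial_{b'}f'$. Together with (b) this gives (c).

For (d) it now suffices to show that no prime $\ell$ divides both $d(b)$ and $[M:K]$. Such a prime divides $m(x)$ and $\ord_b(\red_xt)$. Then $b$ splits in the subextension $K(\pi^{1/\ell})$ of $M$, which contradicts $n=1$.
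\end{proof}

\begin{block}[The different function]
In this section every valuation $v$ is normalised by $v(\pi)=1$. For an extension $B/A$ of discrete valuation rings with different ideal $\DD_{B/A}$ and uniformisers $t_B,t_A$, the \emph{log-different} is
$$\delta(B/A)\coloneqq v(\DD_{B/A})+v(t_B)-v(t_A).$$
It depends only on the completions, and it vanishes for tame extensions. The \emph{different function} of $M/K$ is $\delta(x')=\delta(\OO_{x'}/\OO_x)$. On both $C^{\an}$ and $C^{\an}_M$ we define the weight of $\eta$ at a type $2$ point as the order of $\eta$ divided by the order of $\pi$. The difference
$$h_{M/K}(x')\coloneqq\wt_\eta(x)-\wt_\eta(x')$$
does not depend on $\eta\in\Omega_{F/K}\setminus\{0\}$.
\end{block}

\begin{proposition}[cf.\ {\cite[\S8]{W1}, \cite[\S4]{W2}}]\label{prop: different}
Suppose that $M/K$ is Galois and that there are $n$ branches above $b$.
\begin{enumerate}[label=(\alph*)]
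\item We have $h_{M/K}(x')=\delta(M^\circ/K^\circ)-\delta(x')$.
\item There is an $f\in M(C)^\times$ such that $h_{M/K}=v(f)$ at the type $2$ points of a short open segment along $b'$. For every such $f$ we have $s_{M/K}(b)=n\,\partial_{b'}f$.
\item If $M/K$ is tame, then $s_{M/K}(b)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By transitivity of canonical modules \cite[\S6.4]{Liu}, the two lattices
$$\DD_{\OO_{x'}/\OO_x}^{-1}\,\omega_{\OO_x/K^\circ}\quad\text{and}\quad\DD_{M^\circ/K^\circ}^{-1}\,\omega_{\OO_{x'}/M^\circ}$$
in $\Omega_{M(C)/M}$ both equal $\omega_{\OO_{x'}/K^\circ}$. Passing from $\omega$ to $\olog$ adds to the valuation of $\eta$ that of a uniformiser of the point, and subtracts that of a uniformiser of the ground field. This gives (a).

Choose snc models of $C$ and $C_M$ in which $b$ and $b'$ are nodes. Let $\eta$ and $\eta'$ generate $\olog$ at these nodes, and write $\eta'=f\eta$. The weights of $\eta$ and $\eta'$ vanish on the corresponding edges, and a short segment of the edge upstairs maps into the edge downstairs. On this segment $h_{M/K}=v(f)$. Moreover $\partial_b\eta=\partial_{b'}\eta'=0$, so $s_{M/K}(b)=-n\,\partial_{b'}\eta=n\,\partial_{b'}f$. By \eqref{eqn: edge}, the slope $\partial_{b'}f$ depends only on the function $v(f)$ along $b'$. This proves (b), and (c) follows from (a) and (b).
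\end{proof}

\begin{proposition}[Unramified points; cf.\ {\cite[\S4]{W2}}]\label{prop: unramified}
In the setting of \ref{bc notation}, suppose that $e(x'/x)=1$ and that $C_{x'}\to C_x$ is separable, with different exponent $D$ at $b'$. Write $e=e(b'/b)$. Then
$$\partial_{b'}\eta=\frac{e}{[M:K]}\,\partial_b\eta+m(x')\,(D-e+1).$$
\end{proposition}

\begin{proof}
By \eqref{eqn: slope bc} we may assume that $\ord_x\eta=0$. Let $\bar\eta$ be the restriction of $\eta$ to $C_x$. The extension $\OO_{x'}/\OO_x$ is essentially \'etale, so $\omega_{\OO_{x'}/K^\circ}$ is the pullback of $\omega_{\OO_x/K^\circ}$, compatibly with adjunction to the residual curves. This module differs from $\omega_{\OO_{x'}/M^\circ}$ by a factor in $M^\times$. So a constant multiple of $\eta$ generates $\olog$ at $x'$, and it restricts to a constant multiple of the pullback of $\bar\eta$. Hence
$$\partial_{b'}\eta=m(x')(e\ord_b\bar\eta+D+1),\qquad\partial_b\eta=m(x)(\ord_b\bar\eta+1).$$
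Now use $m(x)=[M:K]\,m(x')$.
\end{proof}

\begin{definition}[Geometric invariants]\label{def: geometric}
Given $x$, choose a finite Galois extension $M/K$ over which the points $x'$ above $x$ have multiplicity $1$. This is possible because any model is dominated by a semistable one after a finite separable extension \cite{Liu06}. Let $n(x)$ and $n(b)$ be the numbers of points above $x$ and of branches above $b$, and put
$$\bar g(x)=g(C_{x'}),\qquad h(x)=h_{M/K}(x'),\qquad s(b)=s_{M/K}(b).$$
A model is smooth at a vertex of multiplicity $1$, so none of these depends on $M$. We further put
$$\chi(b)\coloneqq n(b)+s(b),\qquad\varphi(b)\coloneqq s(b)+n(b)-d(b),\qquad\psi(b)\coloneqq-s(b)+n(b)-d(b).$$
We call $\varphi(b)$ the \emph{outgoing excess} and $\psi(b)$ the \emph{incoming excess} of $b$. By Lemma \ref{lem: widths bc}(a), $n(b)$ divides $d(b)$. In particular $\varphi(b)>0$ implies $s(b)>0$.
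\end{definition}

\begin{proposition}[Riemann--Hurwitz formula]\label{prop: RH}
For almost all branches $b$ at $x$ we have $\chi(b)=m(x)$ and $\varphi(b)=0$, and
$$\sum_b\big(m(x)-\chi(b)\big)=m(x)\big(2-2g(C_x)\big)-n(x)\big(2-2\bar g(x)\big).$$
If $\bar g(x)=0$, the right hand side is $2m(x)-2n(x)$.
\end{proposition}

\begin{proof}
We have $m(x)-\chi(b)=(m(x)-\partial_b\eta)-\sum_{b'\mid b}(1-\partial_{b'}\eta)$. Apply \eqref{eqn: degree} at $x$ and at each $x'$. If $C_{x'}$ is rational, then so is $C_x$.
\end{proof}

\begin{block}[Outward branches]\label{outward}
Let $\Sigma\subset C^{\an}$ be the image of the skeleton of the stable model of $C_L$, and let $S\subset\Sigma$ be the image of its set of vertices. By \eqref{eqn: mult}, and by \ref{forms} and Lemma \ref{lem: widths bc}(c),
\begin{equation}\label{eqn: on Sigma}
m(x)\mid[L:K]\ \text{ for }x\in S,\qquad d(b)\mid[L:K]\ \text{ for every branch $b$ along }\Sigma.
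\end{equation}
For a branch $b$ at $x$, let $U_b$ be the component of $C^{\an}\setminus\{x\}$ into which $b$ points. We call $b$ \emph{outward} if $U_b\cap\Sigma=\emptyset$. In that case $U_b$ is a tree, and over a large extension $M$ it becomes a disjoint union of $n(b)$ open discs \cite{BL}. If $x\notin\Sigma$, then all branches at $x$ but one are outward. If $x\in\Sigma\setminus S$, then one or two branches run along $\Sigma$ and the others are outward. In both cases $\bar g(x)=0$.

The recursion in (a) below identifies $\chi(b)$, for an outward node $b$, with the Euler characteristic used in \cite{W2} of the part of the skeleton inside $U_b$.
\end{block}

\begin{lemma}\label{lem: outward}
Let $b$ be an outward branch at a vertex $x$ of an snc model $\CC$.
\begin{enumerate}[label=(\alph*)]
\item If $b$ is not a node, then $\chi(b)=m(x)$. If $b$ is a node on $C_x\cap C_y$, then
$$\chi(b)=m(y)-\sum_{c\ne\bar b}\big(m(y)-\chi(c)\big),$$
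where $c$ runs over the branches at $y$.
\item We have $\chi(b)\le d(b)$, that is, $\varphi(b)\le0$.
\item If $\CC$ is minimal and $b$ is a node, then either $\chi(b)\le0$ or $\chi(b)=d(b)<m(x)$. In both cases $\chi(b)\le m(x)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On each disc above $U_b$, Weierstrass preparation shows that $\partial_{b'}\eta-1$ is the degree of the divisor of $\eta$ on that disc. Hence
$$\chi(b)=\partial_b\eta-\deg(\dv\eta|_{U_b}).$$
Let $\eta$ generate $\olog$ at $b\in\CC$. If $b$ is not a node, we get $\chi(b)=m(x)$. If it is a node, then $\partial_b\eta=\partial_{\bar b}\eta=0$, and the zeros and poles of $\eta$ in $U_b$ lie in the sets $U_c$ with $c\neq\bar b$. So $\chi(b)=\sum_{c\ne\bar b}(\chi(c)-\partial_c\eta)$. Finally $\sum_{c\neq\bar b}(m(y)-\partial_c\eta)=m(y)$ by \eqref{eqn: degree}.

(b) This follows from (a) and Lemma \ref{lem: widths}(a,c) by induction on the number of vertices in $U_b$.

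(c) By the same induction we show that either $\chi(b)\le0$, or $\chi(b)=d(b)$ and $m(y)<m(x)$. If $C_y$ has two further nodes $c$, then each has $\chi(c)\le m(y)/2$, and so $\chi(b)\le0$. Otherwise $C_y^2=-a$ with $a\ge2$, by minimality. If $C_y$ has no further node, then $m(x)=a\,m(y)$ and $\chi(b)=m(y)=d(b)$. If it has one further node $c$, lying on $C_z$, then $\chi(b)=\chi(c)$ and $m(x)+m(z)=a\,m(y)$. Hence $d(b)=d(c)$, and $m(z)<m(y)$ implies $m(y)<m(x)$.
\end{proof}

\section{Curves with large principal multiplicities}\label{sec: counter}

\begin{block}[Set-up]
Let $L/K$ be as in Theorem \ref{thm: counter}, with uniformiser $\varpi$. We may assume that $N\ge2$. In this section $v_L$ denotes valuations normalised by $v_L(\varpi)=1$. Put $\kappa=1$ if $p$ is odd and $\kappa=2$ if $p=2$, so that $p\nmid\kappa+1$. By hypothesis there is a $\sigma\in\Gal(L/K)$ of order $p$ with
$$j\coloneqq v_L(\sigma\varpi/\varpi-1)\ge\kappa.$$
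Let $K_1$ be its fixed field, and let $\pi_1=\mathrm{N}_{L/K_1}\varpi$.
\end{block}

\begin{block}[A curve over $K_1$]\label{C1}
Put $a(u)=\varpi u^{\kappa N}+\varpi^{\kappa+1}\in L[u]$ and $D=\kappa N+1$. Let $C_1$ be the $K_1$-curve in the total space of $\OO_{\PP^1}(D)$ with equation
$$\prod_{i=0}^{p-1}\big(w-(\sigma^ia)(u)\big)=\pi_1^{j+1}\big(u+u^{pD-1}\big).$$
It is finite over $\PP^1$. In the chart $\tilde u=1/u$, $\tilde w=w/u^D$ it has the rational point $\infty_1=(0,0)$.

Over $L$ we substitute $z=(w-a(u))/\varpi^{j+1}$ and obtain
\begin{equation}\label{eqn: model}
\prod_{i=0}^{p-1}(z-c_i)=\lambda\big(u+u^{pD-1}\big),\qquad c_i=\frac{\sigma^ia-a}{\varpi^{j+1}}=\alpha_iu^{\kappa N}+\beta_i\varpi^\kappa.
\end{equation}
Here $\lambda,\alpha_i,\beta_i\in L^\circ$ reduce to $1$, $i\alpha$ and $(\kappa+1)i\alpha$, for some $\alpha\in k^\times$. In particular $\alpha_1$ and $\beta_1$ are units. Together with the chart $\tilde z=z/u^D$, equation \eqref{eqn: model} defines a finite flat cover of $\PP^1_{L^\circ}$. Its special fiber $Y$ is given by
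$$z^p-(\alpha u^{\kappa N})^{p-1}z=u+u^{pD-1},\qquad\tilde z^p-(\alpha\tilde u)^{p-1}\tilde z=\tilde u+\tilde u^{pD-1}.$$
The curve $Y$ is \'etale over $\PP^1\setminus\{0,\infty\}$. It has one point above each of $0$ and $\infty$, and at these points the equations have a nonzero linear term. So $Y$ is smooth and connected, of genus $(p-1)(pD-2)/2\ge2$, and $C_1$ has good reduction over $L$. The Galois action is
\begin{equation}\label{eqn: action}
\sigma z=(\varpi/\sigma\varpi)^{j+1}(z-c_1).
\end{equation}
On $Y$ it induces the non-trivial automorphism $z\mapsto z-\alpha u^{\kappa N}$.
\end{block}

\begin{block}[The disc at the origin]
The formal fiber $\Delta$ of the point $u=z=0$ is an open unit disc over $L$ with coordinate $z$. For rational $\rho>0$ let $\xi_\rho$ be the Gauss point of the closed disc $v_L(z)\ge\rho$. Put $\rho_0=1/(pN)$.
\end{block}

\begin{lemma}\label{lem: corner}
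Let $0<\rho<1$. At $\xi_\rho$ we have $v_L(u)=p\rho$, and $\sigma$ fixes $\xi_\rho$. If $\rho\ne\rho_0$, the log-different of $\HH(\xi_\rho)/\HH(\xi_\rho)^\sigma$, computed with $v_L$, is
$$(p-1)\min\big\{(p\kappa N-1)\rho,\ \kappa-\rho\big\}.$$
\end{lemma}

\begin{proof}
The right hand side of \eqref{eqn: model} has valuation $v_L(u)>0$. If $\kappa Nv_L(u)\le\rho$, then every factor on the left has valuation at least $\kappa Nv_L(u)$, which is impossible. So $v_L(c_i)>\rho$ for all $i$, and $v_L(u)=p\rho$. By \eqref{eqn: action} we get $v_L(\sigma z-z)>\rho$, so $\sigma$ fixes $\xi_\rho$.

Let $\rho\neq\rho_0$, and let $\mu$ be the minimum in the statement. Then $v_L(c_1/z)=\mu$ and $0<\mu<\kappa\le j$. Hence $v_L(\sigma z/z-1)=\mu$. The condition $v_L(\sigma f/f-1)\ge\mu$ holds for $f\in L^\times$ and for $f=z$. It is preserved by products, quotients, limits, and sums in which no cancellation occurs. Since $\xi_\rho$ is a Gauss point,
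$$\mu=\min\big\{v_L(\sigma f/f-1):f\in\HH(\xi_\rho)^\times\big\}.$$
In particular $\sigma$ acts trivially on the residue field. The extension of valuation rings has degree $p$, so it is generated by an element $t$ which is either a uniformiser or a unit generating an inseparable residue extension. In both cases the log-different is $(p-1)v_L(\sigma t/t-1)$ \cite[III.6]{Serre}. The basis $1,t,\dots,t^{p-1}$ is orthogonal, so the minimum above is attained at $f=t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: counter}]
\emph{Step 1: Construction of $C$.} If $[L:K]=p$, we take $C=C_1$. Otherwise we attach $C_1$ to a projective line by the usual plumbing construction. Write $K_1=K(\theta)$. A small closed $K_1$-disc around $\theta$ in $\PP^{1,\an}_{K_1}$ maps isomorphically onto an affinoid domain of $\PP_K^{1,\an}$. Choose also a small closed $K_1$-disc around $\infty_1$ in $C_1^{\an}$. Let $t_0$ and $t_1$ be centred coordinates identifying these discs with the unit disc.

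Remove the sets $|t_i|\le|\pi_1|$ from $\PP_K^{1,\an}$ and from $C_1^{\an}$, and glue the annuli $|\pi_1|<|t_i|<1$ by $t_0t_1=\pi_1$. The result is a smooth proper $K$-analytic curve, hence the analytification of a projective curve $C$ \cite[\S3.4]{B90}. The point $\infty\in\PP^1(K)$ gives a rational point of $C$.

The curve $C_L^{\an}$ is obtained from $\PP_L^{1,\an}$ by attaching the $[K_1:K]$ conjugates of $(C_1)_L$ along disjoint $L$-rational discs. So it is connected, and after removing finitely many points of multiplicity $1$ it becomes a union of open discs and annuli over $L$. By \cite{BL}, $C_L$ has a semistable model. The dual graph is a tree, and the components of positive genus are the conjugates of $Y$. The stabiliser of $Y$ in $\Gal(L/K)$ is $\langle\sigma\rangle$, which acts faithfully on $Y$. So $\Gal(L/K)$ acts faithfully on the stable reduction. This proves (i) and (ii).

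\emph{Step 2: Slopes.} The disc $\Delta$ is still the formal fiber of a smooth point of the stable reduction. Let $x\in C^{\an}$ be the image of $\xi_{\rho_0}$. Let $b'_+$ and $b'_-$ be the branches at $\xi_{\rho_0}$ along which $\rho$ increases and decreases, and let $b_\pm$ be their images. The point $\xi_{\rho_0}$ and the branches $b'_\pm$ have stabiliser $\langle\sigma\rangle$, and they do not split in extensions of $L$. Thus
$$n(x)=n(b_\pm)=\nu\coloneqq[K_1:K].$$
Choose a rational function $\zeta$ on $C_L$ which is a coordinate on $\Delta$ and has the same zero there as $z$. By \ref{forms} we have $\partial_{b'_\pm}\zeta=\pm1$, and using the form $d\zeta/\zeta$ we see that $s(b'_\pm)=0$. So $s(b_\pm)=s_{L/K}(b_\pm)$. By Lemma \ref{lem: corner} and Proposition \ref{prop: different}(a), the function $h_{L/K}$ is the valuation of a constant multiple of $\zeta^{p-1}$ along $b'_+$, and of $\zeta^{-(p-1)(p\kappa N-1)}$ along $b'_-$. Proposition \ref{prop: different}(b) gives
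$$s(b_+)=\nu(p-1),\qquad s(b_-)=\nu(p-1)(p\kappa N-1).$$

\emph{Step 3: The point $x$ is principal.} The element $u\in\HH(x)$ has $v_L(u)=1/N$. Hence $N[L:K]$ divides $m(x)$. By Lemma \ref{lem: widths bc}(c) the widths $d(b_\pm)$ divide $[L:K]$, so $d(b_\pm)<m(x)$. As $\bar g(x)=0$, Proposition \ref{prop: RH} reads
$$\sum_{c\ne b_\pm}\big(m(x)-\chi(c)\big)=s(b_+)+s(b_-)>0.$$
So there is a third branch $c$ with $\chi(c)\ne m(x)$, and it is outward. By Lemmas \ref{lem: widths}(a) and \ref{lem: outward}(a), the branches $b_+$, $b_-$ and $c$ are nodes in every snc model having $x$ as a vertex. Lemma \ref{lem: principal} now gives (iii).
\end{proof}

\begin{remark}\label{rmk: linear}
Suppose that $[L:K]=p$. The cover $Y\to\PP^1$ has two branch points, so $\gamma(Y)=p-1$ by the Deuring--Shafarevich formula \eqref{eqn: DS}. Thus $\eps(C)=(p-1)(p\kappa N+p-4)/2$ is linear in $N$, while $m(x)/\gcd(m(x),p)\ge N$. So the bound of Theorem \ref{thm: bound} cannot be replaced by a sublinear one.
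\end{remark}

\begin{block}[Verification of Example \ref{ex: genus two}]\label{genus two check}
Put $Q=u^2-2$. The substitution $y=\sqrt2\,(2y_1+Q)$ gives $y_1^2+Qy_1=u+u^5$. The reduction is a smooth curve of genus $2$ and $2$-rank $1$, on which Galois acts by the hyperelliptic involution. So $L=K(\sqrt2)$ and $\eps(C)=1$.

Over $K$, the substitution $y=w+uQ$ gives
$$w^2+2uQw+Q^3=8u(1+u^4).$$
The elements $u,Q$ are regular parameters of $K^\circ[u]$ at the ideal $(2,u)$. Consider the monomial valuation with $v(u)=1/2$ and $v(Q)=7/6$. It has $v(2)=1$, the residue of $u^2/2$ is $1$, and the residue field is generated by the residue $\tau$ of $Q^3/u^7$. Let $x\in C^{\an}$ lie above it. The equation shows that $v(w)=7/4$ and that $w^2/u^7$ has residue $1-\tau$. Hence $m(x)=12$ and $k(C_x)=k(\tau)$. The element $t=w/(uQ)$ has valuation $1/12$, and with $\pi=2$ we find $\red_xt=(1-\tau)^6/\tau^4$. So the branches $\tau=1,0,\infty$ have widths $6,4,2$. By Lemmas \ref{lem: widths}(a) and \ref{lem: principal}, $x$ is principal.
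\end{block}

\section{The excess along the stable skeleton}\label{sec: excess}

\begin{block}[Set-up]\label{excess setup}
Let $C$ again be any curve as in \ref{notation}, and fix a type $2$ point $y\in\Sigma$. Let $M/K$ be a finite Galois extension containing $L$, with group $G$ and wild inertia subgroup $P$. Let $\Gamma\subset C_M^{\an}$ be the stable skeleton. As vertices of $\Gamma$ we take the stable vertices, the midpoints of the stable edges and the points above $y$. We choose $M$ so large that all of them have multiplicity $1$. For a vertex $\xi$ put $\eps(\xi)=g(C_\xi)-\gamma(C_\xi)$.

Let $b$ be any branch at a vertex of $\Gamma$, and let $H\subset G$ be a subgroup. Write $b_H$ for the image of $b$ on the curve $C_{M^H}$, and put
$$\varphi_H(b)\coloneqq\frac{\varphi(b_H)}{n(b_H)},\qquad\psi_H(b)\coloneqq\frac{\psi(b_H)}{n(b_H)}.$$
Similarly $h_H(\xi)$ denotes the value at the image of $\xi$ of the function $h$ of $C_{M^H}$. By Lemma \ref{lem: outward}(b),
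\begin{equation}\label{eqn: off Gamma}
\varphi_H(b)\le0\quad\text{if $b$ does not run along }\Gamma.
\end{equation}
\end{block}

\begin{lemma}[Reduction to $p$-groups]\label{lem: reduction}
The numbers $\varphi_H(b)$ and $\psi_H(b)$ do not change if $H$ is replaced by the stabiliser of $b$ in $H\cap P$.
\end{lemma}

\begin{proof}
First replace $H$ by the stabiliser of $b$ in $H$. By Lemma \ref{lem: widths bc}(b) and Proposition \ref{prop: unramified}, this divides each of $n(b_H)$, $d(b_H)$ and $\partial_{b_H}\eta$ by $n(b_H)$. So it does the same to $s(b_H)$. The remaining step is a tame Galois extension in which the branch does not split. It changes neither $d$ nor $s$, by Lemma \ref{lem: widths bc}(d) and Proposition \ref{prop: different}(c).
\end{proof}

\begin{proposition}[Crossing a vertex]\label{prop: vertex}
Let $c$ be any branch at a vertex $\xi$ of $\Gamma$, and let $H\subset P$ fix $c$. Let $I$ be the kernel of the action of $H$ on $C_\xi$. Then
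$$\psi_H(c)\le2\,\eps(\xi)+\sum_{b\ne c}\varphi_I(b),$$
where $b$ runs over the branches at $\xi$.
\end{proposition}

\begin{proof}
Let $x$ and $x_1$ be the images of $\xi$ over $M^H$ and $M^I$. Put $m=m(x)$, $q=m(x_1)$ and $\ell=[H:I]$. The group $I$ is the inertia group of $\xi$. So $e(x_1/x)=1$ and $m=\ell q$, the cover $C_{x_1}\to C_x$ is Galois with group $H/I$, and $C_\xi\to C_{x_1}$ is purely inseparable. We identify the branches at $\xi$ with those at $x_1$, and we write $d_1,\chi_1$ for their invariants over $M^I$. Thus $\varphi_I=\chi_1-d_1$. The curves $C_\xi$ and $C_{x_1}$ have the same genus $g$ and the same $p$-rank $\gamma$.

Let $e_b$ be the ramification index of $C_{x_1}\to C_x$ at $b$. As $H/I$ is a $p$-group, the different exponent at $b$ is $2(e_b-1)+w_b$ with $w_b\ge0$ \cite[IV.1]{Serre}. The Deuring--Shafarevich formula \cite[1.8]{Crew} states that
\begin{equation}\label{eqn: DS}
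\gamma-1=\ell\big(\gamma(C_x)-1\big)+\sum_b(e_b-1).
\end{equation}
As in \cite{Nakajima}, we subtract twice this equation from the classical Riemann--Hurwitz formula. This gives $w_c\le2(g-\gamma)$.

We have $e_c=\ell$. So Proposition \ref{prop: unramified} gives $\chi(c_H)=\chi_1(c)-q(\ell-1+w_c)$. Proposition \ref{prop: RH} at $x_1$ gives
$$q-\chi_1(c)=(q-1)(2-2g)-\sum_{b\ne c}\big(q-d_1(b)-\varphi_I(b)\big).$$
Substituting both into $\psi_H(c)=2-\chi(c_H)-d(c_H)$, we obtain
$$\psi_H(c)=m-d(c_H)+qw_c-2(q-1)g-\sum_{b\ne c}\big(q-d_1(b)\big)+\sum_{b\ne c}\varphi_I(b).$$
Since $qw_c-2(q-1)g\le2(g-\gamma)-2(q-1)\gamma$, it remains to prove that
\begin{equation}\label{eqn: remains}
m-d(c_H)\le2(q-1)\gamma+\sum_{b\ne c}\big(q-d_1(b)\big).
\end{equation}

Let $t$ be a uniformiser at $x$, and let $\varpi$ be a uniformiser of $M^I$. The $p$-group $H$ multiplies $\varpi$ by units congruent to $1$. So the residue $\bar u=\red_{x_1}t$ of $t^q/\varpi$ is $H$-invariant, and it lies in $k(C_x)$. Moreover $\red_xt$ is a constant multiple of $\bar u^{\ell}$. For a branch $b$ at $x_1$ above a branch $a$ at $x$, it follows that
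$$d(a)=\ell\gcd(q,\ord_a\bar u),\qquad d_1(b)=\gcd(q,e_b\ord_a\bar u).$$

Suppose that $C_{x_1}\to C_x$ is ramified at a point other than $c$. The orbit of this point contributes at least $\ell/2$ to the sum in \eqref{eqn: DS}, and $c$ contributes $\ell-1$. So $\gamma\ge\ell/2$, and $m-d(c_H)\le\ell(q-1)\le2(q-1)\gamma$.

Otherwise every $a\ne c_H$ has $\ell$ preimages $b$, each with $d_1(b)=d(a)/\ell$. The sum in \eqref{eqn: remains} then equals $\sum_{a\ne c_H}(m-d(a))$, which is at least $m-d(c_H)$ by Lemma \ref{lem: widths}(c).
\end{proof}

\begin{proposition}[Crossing an edge]\label{prop: edge}
Consider an edge of $\Gamma$ from $\xi$ to $\xi'$, with branches $b$ at $\xi$ and $c$ at $\xi'$. Let $H\subset G$ fix $b$. Then $\varphi_H(b)\le\psi_H(c)$. If $\varphi_H(b)>0$, then $h_H(\xi)<h_H(\xi')$.
\end{proposition}

\begin{proof}
We work over $M^H$. The group $H$ fixes the edge pointwise, so the edge maps homeomorphically onto an interval $J$. All type $2$ points and branches of $J$ have $n=1$. Choose an snc model having the endpoints of $J$ as vertices. Then $J$ is a union of edges of its skeleton.

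Consider one such edge, from $z$ to $z'$, with branches $a$ and $\bar a$. Let $\eta$ generate $\olog$ at this node, so that its slopes and weights vanish at both ends. Over a large extension, the formal fiber of the node becomes an open annulus. Let $T$ be a coordinate with $|T|$ decreasing from $z$ to $z'$. Then $\eta=f\,dT/T$ with $f$ invertible, so $|f|$ is a constant multiple of $|T|^i$ for some $i\in\Z$. Hence $s(a)=-i=-s(\bar a)$, and $h(z')-h(z)$ is a positive multiple of $s(a)$. As $d(a)=d(\bar a)$, we get $\varphi(a)=\psi(\bar a)$.

Next let $z$ be a vertex in the interior of $J$, of multiplicity $m$, with backward branch $a_-$ and forward branch $a_+$. Proposition \ref{prop: RH} at $z$ can be written as
$$\psi(a_-)=m-d(a_-)-\sum_{a\ne a_-}\big(m-d(a)\big)+\sum_{a\ne a_-}\varphi(a).$$
All branches other than $a_\pm$ are outward. So Lemmas \ref{lem: widths}(c) and \ref{lem: outward}(b) give $\psi(a_-)\le\varphi(a_+)$.

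Thus the excess does not decrease along $J$, which is the first claim. If it starts positive, then $s>0$ on every forward branch, and the second claim follows.
\end{proof}

\begin{proposition}[Bound on the excess]\label{prop: excess}
Suppose that $\eps(C)=0$ or that the Jacobian of $C$ has potentially good reduction. Let $y\in\Sigma$ be of type $2$.
\begin{enumerate}[label=(\alph*)]
\item We have $\sum_b\varphi(b)\le2\,n(y)\,\eps(C)$, where $b$ runs over the branches at $y$ along $\Sigma$.
\item For every outward branch $c$ at $y$ we have $\psi(c)\le2\,n(c)\,\eps(C)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We identify an oriented edge of $\Gamma$ with its initial branch $b$. If the Jacobian has potentially good reduction, then $\Gamma$ is a tree, and we let $\eps(b)$ be the sum of the $\eps(\xi)$ over the vertices on the side to which $b$ points. If $\eps(C)=0$, we put $\eps(b)=0$. We claim that
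\begin{equation}\label{eqn: claim}
\varphi_H(b)\le2\,\eps(b)\quad\text{for all oriented edges $b$ and all subgroups $H\subset G$.}
\end{equation}

By Lemma \ref{lem: reduction} it suffices to consider subgroups $H\subset P$ that fix $b$. Let $\xi'$ be the endpoint of $b$, and let $I$ be the kernel of the action of $H$ on $C_{\xi'}$. Propositions \ref{prop: edge} and \ref{prop: vertex}, together with \eqref{eqn: off Gamma}, give
\begin{equation}\label{eqn: step}
\varphi_H(b)\le2\,\eps(\xi')+\sum_{b_1}\varphi_I(b_1),
\end{equation}
where $b_1$ runs over the edges leaving $\xi'$, other than the reverse of $b$. If $\Gamma$ is a tree, \eqref{eqn: claim} follows by induction on the number of vertices beyond $b$, for all $H$ simultaneously.

Now let $\eps(C)=0$, and suppose that $H$ is a subgroup of smallest order for which \eqref{eqn: claim} fails. Whenever $\varphi_H(b)>0$, Lemma \ref{lem: reduction} shows that $H\subset P$ and that $H$ fixes $b$. By \eqref{eqn: step}, some edge $b_1$ leaving the endpoint of $b$ has $\varphi_I(b_1)>0$, and then $I=H$ by minimality. Repeating this gives an infinite walk in $\Gamma$. By Proposition \ref{prop: edge}, $h_H$ increases strictly along this walk. This is impossible in a finite graph, so \eqref{eqn: claim} holds.

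Let $\xi$ lie above $y$. The sum in (a) is $n(y)$ times the sum of the $\varphi_G(b)$ over the edges $b$ leaving $\xi$. So (a) follows from \eqref{eqn: claim}. For (b), let $c'$ be a branch at $\xi$ above $c$. Lemma \ref{lem: reduction}, Proposition \ref{prop: vertex}, \eqref{eqn: off Gamma} and \eqref{eqn: claim} give
\[
\frac{\psi(c)}{n(c)}=\psi_G(c')\le2\,\eps(\xi)+\sum_b2\,\eps(b)=2\,\eps(C).\qedhere
\]
\end{proof}

\section{Multiplicities of principal components}\label{sec: mult}

\begin{block}[Assumptions]
We prove Theorems \ref{thm: ordinary} and \ref{thm: bound} together. Assume the hypothesis of one of them, and write $\eps=\eps(C)$. Let $x$ be a principal point whose multiplicity $m=m(x)$ does not divide $[L:K]$; for the other principal points there is nothing to prove. By \eqref{eqn: on Sigma} we have $x\notin S$. So $C_x$ is rational, and at least three branches at $x$ are nodes of the minimal snc model.
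\end{block}

\begin{block}[The path to $\Sigma$]
Let $y$ be the point of $\Sigma$ nearest to $x$, which is of type $2$. Choose an snc model having $x$ and $y$ as vertices. Let $x=y_0,y_1,\dots,y_r=y$ be its vertices on the interval $[x,y]$, where possibly $r=0$. For $i<r$ let $b_i$ be the branch at $y_i$ pointing to $y_{i+1}$. Then $\bar b_i$ is an outward branch at $y_{i+1}$.

If $y\in S$, we put $l=r-1$. If $y\notin S$, we put $l=r$ and choose a branch $b_r$ at $y$ along $\Sigma$. For $0\le i\le l$ write $m_i=m(y_i)$ and $d_i=d(b_i)$. In both cases \eqref{eqn: on Sigma} gives
\begin{equation}\label{eqn: dl}
d_l\mid[L:K].
\end{equation}
For a branch $c$, put $\chi^*(c)=\chi(c)$ if $c$ is outward and $\chi^*(c)=d(c)$ otherwise. By Lemma \ref{lem: outward}(b) we always have $\chi^*(c)\le d(c)$. Summing over the branches at $y_i$, we define
$$E_i\coloneqq\sum_c\big(m_i-\chi^*(c)\big)-2m_i.$$
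For $i<r$, the only branch at $y_i$ that is not outward is $b_i$. So Lemma \ref{lem: outward}(a) gives
\begin{equation}\label{eqn: Ei}
E_i=-\chi(\bar b_i)-d_i\qquad(i<r).
\end{equation}
\end{block}

\begin{lemma}\label{lem: path}
The numbers $E_i$ have the following properties.
\begin{enumerate}[label=(\alph*)]
\item We have $E_0+d_0\ge0$ and $E_0+2d_0\ge m/3$. If $d_0<m$, then $E_0\ge0$.
\item For $1\le i\le l$ we have
$$E_i+d_i\ge E_{i-1}+d_{i-1}\qquad\text{and}\qquad E_i\ge E_{i-1}+2\big(d_{i-1}-\gcd(d_{i-1},d_i)\big).$$
\item We have $E_l\le2\nu(\eps-1)$ for some positive common divisor $\nu$ of $d_0,\dots,d_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose two branches $c_1,c_2\ne b_0$ at $x$ that are nodes of the minimal model. Each of them satisfies $\chi^*\le0$ or $\chi^*=d<m$. For an outward branch this is Lemma \ref{lem: outward}(c). For a branch along $\Sigma$ it follows from \eqref{eqn: on Sigma}, since $m\nmid[L:K]$. So each contributes at least $m/2$ to the sum in
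$$E_0+d_0=\sum_{c\ne b_0}\big(m-\chi^*(c)\big)-m.$$
All terms of this sum are non-negative, so $E_0+d_0\ge0$.

Suppose that $\chi^*(c_1)\le0$ or $\chi^*(c_2)\le0$, or that a further branch $c\ne b_0$ has $d(c)<m$. Then $E_0+d_0\ge m/2$, and the other two assertions follow.

In the remaining case, $d(c_1)=m/\alpha$ and $d(c_2)=m/\beta$ with $\alpha,\beta\ge2$, and all other branches $c\neq b_0$ have width $m$. By Lemma \ref{lem: widths}(b), $m/\operatorname{lcm}(\alpha,\beta)$ divides $d_0$. Hence
$$\frac{E_0+2d_0}{m}\ge1-\frac1\alpha-\frac1\beta+\frac1{\operatorname{lcm}(\alpha,\beta)}.$$
The right hand side is $1/2$ if $\alpha=\beta=2$. Otherwise it is at least $(1-1/\alpha)(1-1/\beta)\ge1/3$. If $d_0<m$, then $E_0\ge0$ by Lemma \ref{lem: widths}(d).

(b) In the sum defining $E_i$, keep only the terms of $b_i$ and $\bar b_{i-1}$. This gives $E_i+d_i\ge-\chi(\bar b_{i-1})$, which is the first inequality by \eqref{eqn: Ei}. Next, replace $\chi^*(c)$ by $d(c)$ for all $c\neq\bar b_{i-1}$ and apply Lemma \ref{lem: widths}(c). We get
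$$E_i\ge d_{i-1}-\chi(\bar b_{i-1})-2d(y_i)=E_{i-1}+2d_{i-1}-2d(y_i).$$
The second inequality follows because $d(y_i)$ divides $d_{i-1}$ and $d_i$.

(c) Suppose that $y\in S$, and put $\nu=n(\bar b_l)$. By \eqref{eqn: Ei} we have $E_l=\psi(\bar b_l)-2\nu$, and we apply Proposition \ref{prop: excess}(b). Suppose that $y\notin S$, and put $\nu=n(y)$. Proposition \ref{prop: RH} gives $E_l=\sum_b\varphi(b)-2\nu$, summed over the branches at $y$ along $\Sigma$, and we apply Proposition \ref{prop: excess}(a).

Following paths towards the stable skeleton defines a Galois-equivariant map from the geometric branches above $b_i$ to the geometric branches above $\bar b_l$, respectively the geometric points above $y$. So $\nu$ divides $n(b_i)$, which divides $d_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: ordinary}]
Let $\eps=0$. By Lemma \ref{lem: path}(b,c) we have $E_0\le\dots\le E_l<0$. By (a) this forces $d_0=m$. By (a) and (b) we also have $E_i+d_i\ge0$ for all $i$. If $d_{i-1}\nmid d_i$ for some $i$, then $\gcd(d_{i-1},d_i)\le d_{i-1}/2$, and (b) gives $E_i\ge E_{i-1}+d_{i-1}\ge0$. This is impossible, so
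$$m=d_0\mid d_1\mid\dots\mid d_l.$$
By \eqref{eqn: dl}, $m$ divides $[L:K]$, contrary to the choice of $x$. So every principal multiplicity divides $[L:K]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: bound}]
Put $a_i=\gcd(d_0,\dots,d_i)$. The numbers $a_{i-1}$ and $\gcd(d_{i-1},d_i)$ divide $d_{i-1}$, and their greatest common divisor is $a_i$. The sum of two positive integers is at most the sum of their least common multiple and their greatest common divisor. Hence
$$d_{i-1}-\gcd(d_{i-1},d_i)\ge a_{i-1}-a_i.$$
By Lemma \ref{lem: path}(b), the sequence $E_i+2a_i$ is therefore non-decreasing. Since $\nu\le a_l$ and $\eps\ge1$, parts (a) and (c) give
$$\frac m3\le E_0+2a_0\le E_l+2a_l\le2\nu(\eps-1)+2a_l\le2a_l\,\eps.$$
By \eqref{eqn: dl}, $a_l$ divides $\gcd(m,[L:K])$. Thus $m/\gcd(m,[L:K])\le m/a_l\le6\,\eps$.
\end{proof}

\end{document}
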